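\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\BMM}{\mathsf{BMM}}
\newcommand{\BPM}{\mathsf{BPM}}
\newcommand{\ORQ}{\mathsf{OR}}
\newcommand{\XORQ}{\mathsf{XOR}}
\newcommand{\ANDQ}{\mathsf{AND}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An Elementary Proof of the Near-Linear Communication\\ Bound for Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a maximum bipartite matching can be found deterministically with $O(n\log^2 n)$ bits of two-party communication, a theorem of Blikstad, van den Brand, Efron, Mukhopadhyay, and Nanongkai [FOCS'22]. The original proof and its discrete variant [Cheng, Jiang, Sawettamalya, and Yu ESA'26] rest on the volumes of high-dimensional polytopes. Ours minimizes a sum of squares. Besides K\"onig's theorem, it uses only basic calculus and linear algebra. It also gives the known upper bounds for OR, XOR, and quantum queries and for maximum-cost $b$-matching. We add a direct proof of the AND-query lower bound.
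\end{abstract}

\section{Introduction}

An instance of \emph{maximum-cardinality bipartite matching} ($\BMM$) is a bipartite graph $G=(L\cup R,E)$ with $|L|=|R|=n$, and a solution is a largest set of disjoint edges. \emph{Bipartite perfect matching} ($\BPM$) asks only whether that set has size $n$. Blikstad, van den Brand, Efron, Mukhopadhyay, and Nanongkai \cite{BBE} determined the communication and query complexity of both problems up to logarithmic factors. This paper gives a simpler proof of their main theorem.

\paragraph{Communication complexity.}
Alice and Bob each hold a part of $E$, and only the bits they exchange are counted. Deterministic protocols need $\Omega(n\log n)$ bits \cite{HMT}. Simulating the Hopcroft--Karp algorithm takes $O(n^{3/2}\log n)$ bits \cite{IKL}, which was the best bound before the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BBE}}]\label{thm:cc}
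There is a deterministic protocol with $O(n\log^2 n)$ bits of communication after which Alice and Bob both know a maximum matching of $G$.
\end{theorem}

The proof in \cite{BBE} runs the center-of-gravity method on a relaxed vertex cover polytope. Its key step is Gr\"unbaum's inequality \cite{Gru}, a consequence of the Brunn--Minkowski inequality. It also needs a lower bound on the volume of the polytope and a passage from decision to optimization. Cheng, Jiang, Sawettamalya, and Yu \cite{CJSY} obtained a combinatorial $\tilde O(n)$-bit protocol that counts grid points of the polytope; they analyze it by showing that this count is a good proxy for the volume.

Our proof needs none of these ingredients (Table~\ref{tab}). The whole analysis is one observation and two short lemmas in Section~\ref{sec:alg}. The protocol does use real-valued local computation, and we make no claim about its running time.

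\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Proof} & \textbf{Measure of progress} & \textbf{Analysis}\\
\hline
\cite{BBE} & volume of a polytope & Gr\"unbaum's inequality, volume lower bound\\
\hline
\cite{CJSY} & number of grid points & comparison with the volume\\
\hline
This paper & minimum of a sum of squares & Cauchy--Schwarz, one determinant\\
\hline
\end{tabular}
\caption{Proofs of a near-linear communication bound. All three use K\"onig's theorem.}
\label{tab}
\end{table}

\paragraph{Query complexity.}
For $S\subseteq L\times R$, an $\ORQ$-query tells whether $S$ meets $E$, an $\XORQ$-query gives the parity of $|S\cap E|$, and an $\ANDQ$-query tells whether $S\subseteq E$. Quantum edge queries read the adjacency matrix in superposition. We also recover the query bounds of \cite[Theorem 1.3]{BBE}.

\begin{theorem}\label{thm:query}
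$\BMM$ can be solved with $O(n\log^2 n)$ deterministic $\ORQ$-queries, with $O(n\log^2 n)$ randomized $\XORQ$-queries, or with $O(n^{1.5}\sqrt{\log n})$ quantum edge queries and bounded error. Randomized algorithms for $\BPM$ need $\Omega(n^2)$ $\ANDQ$-queries.
\end{theorem}

The quantum bound stated in \cite{BBE} is $O(n^{1.5}\log^2 n)$. The saving comes from a simulation theorem of Lin and Lin \cite{LL}, which applies equally to the original algorithm.

\paragraph{Organization.}
The proof of Theorem~\ref{thm:cc} runs from the start of Section~\ref{sec:upper} through Section~\ref{sec:cc}. The rest of Section~\ref{sec:upper} treats query algorithms, Section~\ref{sec:weighted} treats costs and capacities, and Section~\ref{sec:lower} proves the lower bound.

\subsection{Technical Overview}

The players keep a common probability distribution $x$ on the vertices, and in each iteration they reveal an edge whose endpoints have the least total probability. Suppose that in the end the revealed edges contain no maximum matching. By K\"onig's theorem they then have a small vertex cover. The uniform distribution $y$ on this cover gives each revealed edge at least $1/n^2$ more probability than it had when it was revealed. We choose the distributions so that no such $y$ can exist.

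Think of each revealed edge as a compressed spring, holding one unit of energy, that pushes the probability of that edge upward. The next $x$ is the state of least energy, and springs that have gone slack are removed for good. Each new spring is made as stiff as possible, up to a cap of $n^2$, subject to raising the least energy by at least $1/2$. After $T$ iterations every state therefore has energy at least $T/2$.

At $y$, however, the springs that reached the cap are slack, and each of the other springs holds at most one unit. Only $O(n\log n)$ of these others can survive, because each survivor doubles a determinant that never exceeds $n^{O(n)}$. Hence $T=O(n\log n)$.

\paragraph{Sources.}
The plan of collecting $O(n\log n)$ edges by separating points in the space of vertex covers, and then applying K\"onig's theorem, is from \cite{BBE}; see also \cite{VWW} for cutting planes in communication. Discarding constraints and tracking a determinant are features of the cutting plane methods of Vaidya \cite{Vai} and Atkinson and Vaidya \cite{AV}. Dropping terms that have become inactive is familiar from methods such as Wolfe's \cite{Wol}. The determinant-doubling calculation is standard in online learning \cite{CCG}, and in the form used here it is essentially the bound on the eluder dimension of linear functions \cite{RV}. To our knowledge, the rule for choosing the stiffness and the resulting energy argument are new.

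\subsection{Open problems}

Two questions of \cite{BBE} that this proof leaves open are whether $\tilde O(n)$ bits suffice with polylogarithmically many rounds, and whether they suffice for general graphs. The gap of $\log n$ between Theorem~\ref{thm:cc} and the lower bound also remains.

\section{Bipartite Matching Upper Bounds}\label{sec:upper}

Let $V=L\cup R$, and let $\nu\le n$ be the size of a maximum matching of $G$. We assume $n\geq2$ and $E\neq\emptyset$; the latter is cheap to test in each model. Logarithms are binary. Let
\[
\Delta=\Big\{x\in\R^V : x\ge0,\ \sum_{v}x_v=1\Big\}.
\]
An edge $uv\in E$ is \emph{light} for $x\in\Delta$ if $x_u+x_v\le1/\nu$. Since $G$ has $\nu$ disjoint edges, \emph{an edge minimizing $x_u+x_v$ is always light}. So a light edge can be found without knowing $\nu$. The upper bounds in Theorems~\ref{thm:cc} and~\ref{thm:query} follow from the next statement.

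\begin{theorem}\label{thm:light}
There is a deterministic algorithm that solves $\BMM$ and accesses $G$ only by asking, $O(n\log n)$ times, for a light edge for some $x\in\Delta$.
\end{theorem}

We use one fact about matchings.

\begin{claim}[K\"onig's theorem]
In a bipartite graph, the maximum size of a matching equals the minimum size of a vertex cover.
\end{claim}

\subsection{The least-squares algorithm}\label{sec:alg}

Put $T=60n\lceil\log n\rceil$ and
\[
\varphi(s)=\big(\max\{0,1-s\}\big)^2 .
\]
The function $\varphi$ is convex and differentiable, $\varphi(0)=1$, and $\varphi(s)=\varphi'(s)=0$ for $s\ge1$. Algorithm~\ref{alg} maintains a function $F_t$, which is $\|x\|^2$ plus a sum of terms that we call \emph{penalties}. The norm is Euclidean, and all minima are over $\Delta$. Minimizers are unique by strict convexity.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\BMM$ from light edges}\label{alg}
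$F_1(x)\gets\|x\|^2$, and $x_1\gets$ the minimizer of $F_1$\;
\For{$t=1,\dots,T$}{
  get a light edge $e_t$ for $x_t$, and let $a_t\in\{0,1\}^V$ indicate its two endpoints\;
  $p_t(x)\gets\varphi\big(\lambda_t\ip{a_t}{x-x_t}\big)$, with the largest $\lambda_t\in[0,n^2]$ such that $\min(F_t+p_t)\ge\min F_t+\frac12$\;
  $x_{t+1}\gets$ the minimizer of $F_t+p_t$\;
  $F_{t+1}\gets F_t+p_t$ with every penalty that vanishes at $x_{t+1}$ deleted\;
}
\Return a maximum matching of $H=(V,\{e_1,\dots,e_T\})$\;
\end{algorithm}

Call $p_t$ \emph{stiff} if $\lambda_t=n^2$ and \emph{soft} otherwise. Because $\Delta$ is compact, $\min(F_t+p_t)$ depends continuously on the choice of $\lambda_t$, and the choice $0$ gives $\min F_t+1$. Hence the largest admissible value exists, and
\begin{equation}\label{eq:step}
\min(F_t+p_t)\ge\min F_t+\tfrac12,\qquad\text{with equality if $p_t$ is soft.}
\end{equation}
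Recall that $x\in\Delta$ minimizes a differentiable convex function $F$ if and only if
\begin{equation}\label{eq:opt}
\ip{\nabla F(x)}{z-x}\ge0\qquad\text{for all }z\in\Delta .
\end{equation}

\begin{observation}\label{obs:energy}
Each $x_t$ minimizes $F_t$, and $\min F_{T+1}\ge T/2$.
\end{observation}

\begin{proof}
A penalty deleted in iteration $t$ has value zero and gradient zero at $x_{t+1}$. By \eqref{eq:opt}, the deletion changes neither the minimizer nor the minimum. Now sum \eqref{eq:step} over $t$.
\end{proof}

\begin{lemma}\label{lem:soft}
$F_{T+1}$ contains at most $26n\log n$ soft penalties.
\end{lemma}

\begin{proof}
Let $J$ be the set of their indices, and write $w_i=\lambda_ia_i$. Fix $t\in J$ and put
\[
Q=I+\sum_{i\in J,\ i<t}w_iw_i^\top,\qquad h=x_{t+1}-x_t,\qquad r=\ip{w_t}{h}.
\]
We show that adding $w_tw_t^\top$ to $Q$ at least doubles its determinant.

Compare the value of each term of $F_t$ at $x_{t+1}$ with its linear approximation from $x_t$. By convexity the excess is nonnegative. For the term $\|x\|^2$ it equals $\|h\|^2$. A penalty $p_i$ with $i\in J$ and $i<t$ is never deleted, so it is positive at both $x_t$ and $x_{t+1}$. Near both points it is thus the quadratic $(1-\ip{w_i}{x-x_i})^2$, and its excess equals $\ip{w_i}{h}^2$. The total excess is therefore at least $h^\top Qh$. Since $\ip{\nabla F_t(x_t)}{h}\ge0$ by \eqref{eq:opt}, we get
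\begin{equation}\label{eq:key}
h^\top Qh\ \le\ F_t(x_{t+1})-F_t(x_t)\ =\ \tfrac12-\varphi(r)\ \le\ r^2 .
\end{equation}
The equality is \eqref{eq:step} for the soft penalty $p_t$. The last inequality is clear if $r>1$, and otherwise it says $r^2+(1-r)^2\ge\frac12$.

We have $h\ne0$, since otherwise \eqref{eq:key} would give $0\le-\frac12$. By Cauchy--Schwarz,
\[
0<h^\top Qh\le r^2\le(h^\top Qh)\,(w_t^\top Q^{-1}w_t).
\]
Thus $w_t^\top Q^{-1}w_t\ge1$, and so
\[
\det(Q+w_tw_t^\top)=(1+w_t^\top Q^{-1}w_t)\det Q\ge2\det Q .
\]

Applying this to each $t\in J$ in order shows that $I+\sum_{i\in J}w_iw_i^\top$ has determinant at least $2^{|J|}$. Each of its $2n$ eigenvalues is at most
\[
1+\sum_{i\in J}\|w_i\|^2\le1+2Tn^4\le1+120n^6\le n^{13}.
\]
Hence $2^{|J|}\le n^{26n}$.
\end{proof}

\begin{lemma}\label{lem:correct}
$H$ contains a matching of size $\nu$.
\end{lemma}

\begin{proof}
Suppose not. By K\"onig's theorem, $H$ has a vertex cover $C$ with $1\le|C|\le\nu-1$. Let $y\in\Delta$ be uniform on $C$. Each $e_t$ meets $C$ and is light for $x_t$, so
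\[
\ip{a_t}{y-x_t}\ge\frac1{\nu-1}-\frac1\nu\ge\frac1{n^2}.
\]
At $y$, every stiff penalty is therefore $0$ and every soft penalty is at most $1$. Also $\|y\|^2\le1$. Observation~\ref{obs:energy} and Lemma~\ref{lem:soft} give
\[
30n\log n\le T/2\le F_{T+1}(y)\le1+26n\log n,
\]
a contradiction.
\end{proof}

This proves Theorem~\ref{thm:light}.

\subsection{Applications}

It remains to find light edges in each model. The first three implementations are adapted from \cite{BBE}. All ties are broken by a fixed rule.

\subsubsection{Communication complexity}\label{sec:cc}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
Both players run Algorithm~\ref{alg}. The point $x=x_t$ is determined by $e_1,\dots,e_{t-1}$, so both know it. Each player sends an edge $uv$ of their own that minimizes $x_u+x_v$, or reports having no edges. The better edge is light and becomes $e_t$. There are $T=O(n\log n)$ iterations, each costing $O(\log n)$ bits. At the end both players know $H$ and output the same maximum matching of it.
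\end{proof}

\subsubsection{OR-query}

Sort the pairs $uv\in L\times R$ by $x_u+x_v$. A binary search with $O(\log n)$ queries finds the shortest prefix that meets $E$. The last pair of this prefix is a light edge. The total is $O(n\log^2n)$ queries.

\subsubsection{Randomized XOR-query}

To search a set $S$ for an edge, query $O(\log n)$ uniformly random subsets of $S$. If $S$ meets $E$, each answer is odd with probability $1/2$, independently. Given an odd subset, halve it repeatedly, keeping an odd half, until one edge remains. A search takes $O(\log n)$ queries and wrongly reports no edge with probability at most $n^{-c}$, for any desired constant $c$.

Maintain an integer $k\ge\nu$, initially $n$. Given $x$, search the pairs with $x_u+x_v\le1/k$. Any edge found is light. If there is none, then $k\neq\nu$, because a light edge exists; decrease $k$ by one and try again, giving up if $k=0$. There are at most $T+n$ searches. So the algorithm makes $O(n\log^2n)$ queries and, by a union bound, is correct with high probability.

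\subsubsection{Quantum edge query}

We use the simulation theorem of Lin and Lin in the case where every answer is guessed to be $0$.

\begin{lemma}[\cite{LL}]
Suppose a deterministic algorithm computes a function $f$ of a bit string, not necessarily Boolean-valued. If on every input it reads at most $D$ bits, of which at most $K$ are ones ($K\geq1$), then $f$ has bounded-error quantum query complexity $O(\sqrt{DK})$.
\end{lemma}

To find a light edge, scan the pairs in increasing order of $x_u+x_v$ until an edge appears. Remember all answers across iterations, so that no pair is queried twice. Then $D\le n^2$ and $K\le T$, which gives $O(n^{1.5}\sqrt{\log n})$ quantum queries.

\section{Weighted and Vertex-Capacitated Matching}\label{sec:weighted}

Now each vertex has a public integer capacity $b_v\in[0,W]$, and each edge has an integer cost $c_e\in[-W,W]$ known to its owner, where $W$ is a positive integer. A \emph{$b$-matching} is a vector $m\in\mathbb Z_{\ge0}^E$ with $\sum_{e\ni v}m_e\le b_v$ for all $v$. Let $\opt(G)$ be the maximum of its cost $\sum_ec_em_e$. The following bound is also from \cite{BBE}.

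\begin{theorem}
A maximum-cost bipartite $b$-matching can be found deterministically with $O(n\log^2(nW))$ bits of communication.
\end{theorem}

In place of K\"onig's theorem we use its weighted form \cite[Chapter 21]{Sch}: for bipartite $H$, $\opt(H)$ is the minimum of $\sum_vb_vz_v$ over all $z\ge0$ with $z_u+z_v\ge c_{uv}$ for every edge $uv$ of $H$.

\begin{proof}
Discard the edges that have cost at most $0$ or an endpoint of capacity $0$, and assume some edge remains. Put $N=nW^2$, so that $1\le\opt(G)\le N$. For $e=uv$ define $a_e\in\R^V$ by
\[
\ip{a_e}{x}=\frac1{c_e}\Big(\frac{x_u}{b_u}+\frac{x_v}{b_v}\Big).
\]
Run Algorithm~\ref{alg} with the cap $N^2$ in place of $n^2$ and with $T=60n\lceil\log N\rceil$. Let $e_t$ minimize $\ip{a_e}{x_t}$, and let $a_t=a_{e_t}$. Edges are sent with their costs, so an iteration takes $O(\log N)$ bits. Observation~\ref{obs:energy} is unchanged. Since $\|a_t\|^2\le2$, the proof of Lemma~\ref{lem:soft} bounds the number of soft penalties in $F_{T+1}$ by $26n\log N$.

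An optimal $m$ satisfies $\sum_ec_em_e\ip{a_e}{x}\le1$ for all $x\in\Delta$, so $\ip{a_t}{x_t}\le1/\opt(G)$. Suppose $\opt(H)\le\opt(G)-1$. Take an optimal $z$ for $H$ and put $y_v=b_vz_v/\opt(H)$. Then $y\in\Delta$, and for every $t$,
\[
\ip{a_t}{y-x_t}\ge\frac1{\opt(H)}-\frac1{\opt(G)}\ge\frac1{N^2}.
\]
As in Lemma~\ref{lem:correct}, this yields the contradiction $30n\log N\le1+26n\log N$. Hence an optimal $b$-matching of $H$ is optimal for $G$.
\end{proof}

The flow and shortest-path problems of \cite[Theorem 1.2]{BBE} reduce to this one. We do not revisit those reductions, which are given in \cite{BLN,BBE}.

\section{AND-Query Lower Bound}\label{sec:lower}

The last part of Theorem~\ref{thm:query} is derived in \cite{BBE} from the randomized communication complexity of set disjointness. The standard sensitivity argument for decision trees (see \cite{Nis}) is enough.

\begin{claim}
A randomized algorithm for $\BPM$ with error at most $1/3$ makes at least $n^2/12$ $\ANDQ$-queries in the worst case.
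\end{claim}

\begin{proof}
Fix $A\subseteq L$ and $B\subseteq R$ with $|A|=\lceil n/2\rceil$ and $|B|=n+1-|A|$. Let $G_0$ consist of all pairs outside $A\times B$. It has no perfect matching, since $A$ has only $|A|-1$ neighbors. For every $e=uv\in A\times B$, the graph $G_0+e$ has one: take $e$, match $A\setminus\{u\}$ to $R\setminus B$, and match $L\setminus A$ to $B\setminus\{v\}$.

A query $S$ is answered differently on $G_0$ and $G_0+e$ only if $S\cap(A\times B)=\{e\}$. So for fixed coins, an algorithm with $q$ queries behaves on $G_0+e$ as it does on $G_0$ for all but at most $q$ choices of $e$. Averaging over the coins and over $e$ gives $q/(|A||B|)\ge1/3$, and $|A||B|\ge n^2/4$.
\end{proof}

\end{document}
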